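\documentclass[a4paper,DIV=12]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Lv}{\mathbf{L}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Si}{\mathbf{Si}}
\newcommand{\Piv}{\mathbf{Pi}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\alp}{\mathsf{alph}}
\newcommand{\der}[2]{\leadsto^{#1}_{#2}}

\title{Optimal Ranker Depth and the Complexity of Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

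\begin{abstract}
Henriksson and Kufleitner solved the covering problem for the Trotter-Weil hierarchy and the $\FO^2$ quantifier alternation hierarchy. Their separators compare rankers whose depth is at least doubly exponential in the size of the input monoid. We determine the optimal depth. For a fixed number $k$ of automata with $q$ states over an alphabet $A$ with at least $k+7$ letters, the worst-case depth on level $m\ge2$ is $\Theta(q^k\min\{m,|A|,q^k\})$. For piecewise testable languages, depth linear in the number of states suffices over every alphabet. For conelikes we obtain separators of singly exponential depth.

We also determine the complexity of these problems. Separation is P-complete on every fixed level $m\ge2$ of either hierarchy, with the alphabet as part of the input. For $\FO^2$ itself it is PSPACE-complete. Covering is PSPACE-complete for all of these classes.
\end{abstract}

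\section{Introduction}

The \emph{separation problem} for a class of languages asks whether two regular languages can be told apart by a member of the class. The \emph{covering problem}~\cite{PZcov} extends this question to several languages. Algebraically, these problems amount to computing pointlikes~\cite{Alm} or, for ordered monoids, conelikes~\cite{HK}. Once they are known to be decidable, two questions remain: how complicated must a separator be, and how hard is it to decide whether one exists?

We consider two-variable first-order logic $\FO^2$, which corresponds to the variety $\DA$~\cite{TW}. Place, van Rooijen and Zeitoun~\cite{PRZ} showed that $\FO^2$-separation is decidable, with an explicit bound on the size of a separator. Place and Zeitoun~\cite{PZcov} gave a fixpoint algorithm for covering, which works on exponentially large sets. Inside $\DA$ lie the Trotter-Weil hierarchy and the quantifier alternation hierarchy. Kufleitner and W\"achter~\cite{KWa} proved that separation is decidable for the corners of the former. Henriksson and Kufleitner~\cite{HK} solved covering for all levels of both, and Place~\cite{Pl} independently treated the levels closed under complement.

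The main theorem of~\cite{HK} also provides separators. For a monoid $M$ with a content morphism, they compare rankers of depth $\Theta((m+|A|)R)$, where $R>2^{2^{|M|}}$ is a Ramsey number. That article closes by asking for a better understanding of optimal separators. As far as we know, the complexity of separation had been determined only at the bottom of the hierarchies. For piecewise testable languages it is in P~\cite{CMM,PRZ} and P-complete~\cite{Mas}; the bound on subword length in~\cite{PRZ} is doubly exponential in $|A|$.

This article answers both questions. Let $P$ be the product of the numbers of states of the input automata. We show that depth $O(P\min\{m,|A|,P\})$ suffices on level $m$ (Theorem~\ref{thm:main}). For any fixed number of automata this is optimal up to a constant factor, whichever of the three terms is the minimum (Theorem~\ref{thm:lower}). Theorem~\ref{thm:complexity} gives the complexity of separation and covering.

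The theorems are stated in Section~\ref{sec:sat}, using saturations of the product automaton. The saturation rules are automata versions of those in~\cite{HK} and, for $\J$ and $\DA$, in~\cite{PRZ,PZcov}. Section~\ref{sec:sound} shows that they are sound. The new work lies in proving them complete at small depth. Section~\ref{sec:structure} contains the main combinatorial tool. It covers a word by overlapping maximal factors, as in~\cite{HK}, but with bounds that do not involve the alphabet. Section~\ref{sec:complete} proves completeness, Section~\ref{sec:lower} the lower bound, and Section~\ref{sec:complexity} the complexity results.

\section{Preliminaries}

\subsection{Words and Monoids}

A word $u$ has \emph{positions} $1,\dots,|u|$ and \emph{ends} $0$ and $|u|+1$. A \emph{cut} is a gap between two consecutive such numbers. We identify intervals $(x,y)$, $(x,y]$ and $[x,y)$ with the factors on them, and write $\alp$ for the set of letters of a word. An \emph{arch over $B$} is a word with alphabet exactly $B$. Subwords are scattered subwords.

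Monoids other than $A^*$ are finite, and unordered monoids are ordered by equality. Given a morphism $\nu\colon A^*\to N$, the exponent $\omega$ is any number such that all $\omega$-th powers in $N$ are idempotent. A \emph{$\V$-language} is the preimage of an upward closed set under a morphism into a monoid of the variety $\V$.

A tuple $(L_0,\dots,L_{k-1})$ is \emph{$\V$-coverable} if $L_0$ is contained in a finite union of $\V$-languages, each of which is disjoint from some $L_i$ with $i\ge1$. The case $k=2$ is separation.

Let $\mu\colon A^*\to M$ be a surjective morphism. A pair $(s,S)\in M\times2^M$ is \emph{conelike} for $\nu$ if there is $u\in\mu^{-1}(s)$ such that every $s'\in S$ has a preimage $u'$ with $\nu(u)\le\nu(u')$. It is conelike for $\V$ if this holds for all $\nu$ into monoids of $\V$. A monoid of $\V$, with a morphism $\nu$, is a \emph{separator} if $\nu$ and $\V$ have the same conelikes.

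\subsection{Hierarchies Inside $\DA$}

We use the following known descriptions; see~\cite{HK,HKneg,KW,FKL}. The varieties $\R_2$ and $\Lv_2$ consist of the $\mathcal R$-trivial and the $\mathcal L$-trivial monoids. For $m\ge3$ we have $N\in\R_m$ if and only if $N/{\sim_{\mathbf K}}\in\Lv_{m-1}$. Here $\sim_{\mathbf K}$ is a congruence such that $s\sim_{\mathbf K}t$ implies $es=et$ for all idempotents $e$ with $e\mathrel{\mathcal J}es$. The variety $\Lv_m$ is dual.

The fragments $\Sigma^2_m$, $\Pi^2_m$, $\FO^2_m$ and $\Sigma^2_m\cap\Pi^2_m$ correspond to the varieties
\[
\Si_m,\qquad \Piv_m,\qquad \F_m=\R_{m+1}\cap\Lv_{m+1},\qquad \D_m=\R_m\vee\Lv_m\quad(m\ge2).
\]
The variety $\Si_1$ is defined by $1\le z$. For $m\ge2$ we have $N\in\Si_m$ if and only if $N/{\preceq_{\mathbf{KD}}}\in\Si_{m-1}$. Here $\preceq_{\mathbf{KD}}$ is a stable preorder such that $s\preceq_{\mathbf{KD}}t$ implies $xsy\le xty$ whenever $x\mathrel{\mathcal R}xt$ and $ty\mathrel{\mathcal L}y$. Reversing the order gives $\Piv_m$.

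We call $\Si_1$, $\Piv_1$ and $\J=\F_1$ the \emph{base levels}. For $m\ge2$, the \emph{corners} are $\R_m,\Lv_m$, and the \emph{two-sided levels} are $\D_m,\Si_m,\Piv_m,\F_m$. Corners and two-sided levels are the \emph{higher levels}. The subscript $m$ is the \emph{index}, and $\DA$ has index $\infty$.

Each higher level $\V$ has a \emph{predecessor} $\V^-$. We set $\R_m^-=\Lv_{m-1}$ and $\Lv_m^-=\R_{m-1}$, and for two-sided levels we lower the index by one. The predecessor of $\R_2$, $\Lv_2$ and $\D_2$ is the trivial variety $\I$.

\begin{lemma}\label{lem:absorb}
Let $\nu\colon A^*\to N$ with $N\in\DA$.
\begin{enumerate}[(i)]
\item If $\alp(w)\subseteq\alp(x)=\alp(y)$, then $\nu(x^\omega wx^\omega)=\nu(x^\omega)$ and $\nu(x^\omega wy^\omega)=\nu(x^\omega y^\omega)$.
\item If $N\in\R_m$, there is a morphism $\nu^-$ into a monoid of $\R_m^-$ such that $\nu(x^\omega z)=\nu(x^\omega z')$ whenever $\nu^-(z)=\nu^-(z')$ and $\alp(zz')\subseteq\alp(x)$. The dual holds for $\Lv_m$.
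\item If $N$ lies in a two-sided level $\V$, there is a morphism $\nu^-$ into a monoid of $\V^-$ such that $\nu(x^\omega zy^\omega)\le\nu(x^\omega z'y^\omega)$ whenever $\nu^-(z)\le\nu^-(z')$ and $\alp(zz')\subseteq\alp(x)\cap\alp(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first equation in (i) is the standard property of $\DA$. The second follows by replacing $y^\omega$ with $y^\omega x^\omega y^\omega$.

By (i), $\nu(x^\omega z)\mathrel{\mathcal R}\nu(x^\omega)$ if $\alp(z)\subseteq\alp(x)$, and dually. This gives (ii) for $m=2$. For $m\ge3$ we take the quotient by $\sim_{\mathbf K}$. Likewise, the quotient by $\preceq_{\mathbf{KD}}$ gives (iii) for $\Si_m$, and hence for $\Piv_m$.

For $\F_m$, the kernel of $\nu$ is refined by that of a morphism $\nu_1$ into a monoid of $\Si_m$. We take $\nu_1^-$ and forget the order. For $\D_m$, the kernel is refined by a pair of morphisms into monoids of $\R_m$ and $\Lv_m$. We take the pair of morphisms provided by (ii).
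\end{proof}

\subsection{Ranker Comparisons}

A \emph{ranker} is a nonempty sequence of modalities $\X_a$ (go to the next $a$) and $\Y_a$ (go to the previous $a$). It starts at the left end if its first modality is an $\X_a$, and at the right end otherwise. Its \emph{depth} is its length, and a \emph{block} is a maximal factor with one direction. Rankers with one block are \emph{$\X$-rankers} or \emph{$\Y$-rankers}. Words \emph{agree} on a set of rankers if the same rankers of the set are defined on them and any two of these compare in the same way.

Let $T_m$ be the set of rankers with at most $m$ blocks. Let $S^X_m$ (resp.\ $E^X_m$) consist of $T_{m-1}$ and the rankers with $m$ blocks which start (resp.\ end) with an $\X$-block. The sets $S^Y_m$ and $E^Y_m$ are dual. We assign comparisons to the levels as follows:
\begin{align*}
\R_m&: S^X_{m-1}\times S^X_{m-1}, &\Si_m&: E^X_m\times E^Y_m, &\D_m&: T_{m-1}\times T_{m-1},\\
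\Lv_m&: S^Y_{m-1}\times S^Y_{m-1}, &\Piv_m&: E^Y_m\times E^X_m, &\DA&:\text{all pairs}.
\end{align*}
The level $\F_m$ has the comparisons of both $\Si_m$ and $\Piv_m$.

Consider the comparisons $(r,r')$ of $\V$ with $r,r'$ of depth at most $n$. We write $u\le_{\V,n}v$ if the rankers in these pairs are defined on $u$ exactly when they are defined on $v$, and each relation $r<r'$ or $r\le r'$ which holds in $u$ holds in $v$. We write $\equiv_n$ for $\le_{\DA,n}$. On the base levels, $u\le_{\Si_1,n}v$ means that every subword of $u$ of length at most $n$ is a subword of $v$. The relation for $\Piv_1$ is the converse, and that for $\J$ is the intersection. The relation for $\I$ always holds.

We use the following result of~\cite[Sections 4 and 5]{HK}, which builds on~\cite{WI,Lau,KW}.\footnote{For $\D_m$, a smaller set of comparisons is used in~\cite{HK}. Ours is the intersection of the sets for $\Si_m$ and $\Piv_m$, so its classes lie in $\Sigma^2_m\cap\Pi^2_m$. On the base levels, \cite{HK} counts subwords up to length $2n$.}

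\begin{proposition}\label{prp:rankers}
The relation $\le_{\V,n}$ is a stable preorder of finite index, and the quotient $N_{\V,n}$ of $A^*$ lies in $\V$.
\end{proposition}

Rankers $\lambda,\rho$ \emph{delimit} the factor strictly between their positions. An end of the word may replace a delimiter, and then counts as an empty ranker of either direction. The \emph{lift} of a ranker $r$ is $\lambda r$ if $r$ starts with an $\X$-modality, and $\rho r$ otherwise. Then $r$ is defined on the factor exactly when the lifts of all its prefixes land in the factor. This proves the next lemma.

\begin{lemma}\label{lem:lift}
Let $T$ be a prefix-closed set of rankers. If two words agree on the set consisting of $\lambda$, $\rho$ and the lifts of $T$, then the factors delimited by $\lambda,\rho$ agree on $T$.
\end{lemma}

\begin{lemma}\label{lem:factor}
Let $u\le_{\V,n}v$ for a higher level $\V$ of index $m$. Let $u',v'$ be the factors delimited by one-block rankers $\lambda,\rho$ of depth at most $\delta<n$.
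\begin{enumerate}[(i)]
\item Let $\lambda$ be an $\X$-ranker. If $\V$ is two-sided, or if $\V=\R_m$ and $\rho$ is an $\X$-ranker, then $u'\le_{\R_m,n-\delta}v'$. In particular $\alp(u')=\alp(v')$ and $u'\le_{\R_m^-,n-\delta}v'$. The dual also holds.
\item If $\V$ is two-sided, $\lambda$ is a $\Y$-ranker and $\rho$ is an $\X$-ranker, then $u'\le_{\V^-,n-\delta}v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a two-sided level, $u$ and $v$ agree on $T_{m-1}$ up to depth $n$. In (i), the lifts of $S^X_{m-1}$ lie in $T_{m-1}$, and in $S^X_{m-1}$ if $\rho$ is an $\X$-ranker. So Lemma~\ref{lem:lift} applies.

For (ii), write $\X_w$ for the $\X$-ranker which spells $w$. The word $w$ is a subword of $u'$ exactly when $\lambda\X_w<\rho$ in $u$, and $(\lambda\X_w,\rho)\in E^X_2\times E^Y_2$. This settles $m=2$.

For $m\ge3$, the factors agree on $T_{m-2}$ by Lemma~\ref{lem:lift}. A ranker $r\X_w$ with $r\in T_{m-2}$ is defined exactly when $r$ and $\Y_{\bar w}$ are defined and $r<\Y_{\bar w}$, where $\bar w$ is the reversal of $w$. With the dual statement, this shows that the same rankers of $T_{m-1}$ are defined on $u'$ and $v'$. The comparisons carry over, since lifting maps $E^X_{m-1}$ into $E^X_m$ and $E^Y_{m-1}$ into $E^Y_m$.
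\end{proof}

\section{Saturations for Automata}\label{sec:sat}

Fix nondeterministic automata $\mathcal A_0,\dots,\mathcal A_{k-1}$ over $A$, where $k\ge2$. Let $\mathcal A_i$ have language $L_i$ and state set $Q_i$ with $|Q_i|\ge2$. The elements of $Q=\prod_iQ_i$ are \emph{configurations}. Let $P=|Q|$ and $P_+=\sum_i|Q_i|\le P$.

A tuple of words $(u_i)$ \emph{leads from $s$ to $t$} if each $\mathcal A_i$ has a run on $u_i$ from $s_i$ to $t_i$. If $(a,\dots,a)$ leads from $s$ to $t$, then $s\xrightarrow at$ is a \emph{step}; it is a \emph{$C$-step} if $a\in C$.

We define preorders $\der\V C$ on $Q$ for $C\subseteq A$. Given a preorder $\leadsto$, let
\[
\Lambda(e)=\{a\in C\mid e\leadsto s\xrightarrow at\leadsto e\text{ for some }s,t\}.
\]
For $\der\V C$ we denote this set by $\Lambda^\V_C(e)$. We say that $e$ is \emph{$(\V,B)$-full} if $\Lambda^\V_B(e)=B$.

\begin{definition}\label{def:sat}
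We have $s\der\I Ct$ if some tuple over $C$ leads from $s$ to $t$. For $\Si_1$ we also require that $u_0$ is a subword of every $u_i$, and for $\Piv_1$ that every $u_i$ is a subword of $u_0$. The other relations are as follows.
\begin{itemize}
\item $\der\J C$ is generated by the $C$-steps and the pairs $(s,t)$ with $s\der\I Be\der\I Bt$, where $B\subseteq C$ and each $\mathcal A_i$ has a loop at $e_i$ with alphabet exactly $B$.
\item For $\V=\R_m$, we take the least preorder $\leadsto$ which contains the $C$-steps and in which $e\der{\V^-}{\Lambda(e)}t$ implies $e\leadsto t$. The level $\Lv_m$ is dual.
\item Let $\V$ be two-sided of index $m$. A \emph{zone} is a triple $(e,B,f)$ with $B\subseteq C$ such that $e$ is $(\R_m,B)$-full, $f$ is $(\Lv_m,B)$-full and $e\der\I Bf$. Then $\der\V C$ is reachability in the graph on configurations and zones whose edges are the $C$-steps and
\begin{align*}
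s&\to(e,B,f)&&\text{if }s\der{\R_m}Be,\\
(e,B,f)&\to t&&\text{if }f\der{\Lv_m}Bt,\\
(e,B,f)&\to(e',B',f')&&\text{if }f\der{\Lv_m}Bt\der{\V^-}{B\cap B'}s\der{\R_m}{B'}e'\text{ for some }s,t.
\end{align*}
\item The relations $\der\DA C$ form the least family of preorders such that $\der\DA C$ contains the $C$-steps and the $B$-jumps for all $B\subseteq C$. A \emph{$B$-jump} is a pair of $(\DA,B)$-full configurations with $e\der\I Bf$.
\end{itemize}
\end{definition}

By induction, all these relations and the sets $\Lambda^\V_C(e)$ grow with $C$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\V$ be a level or $\DA$, and let $m$ be its index. Put
\[
\kappa=\min\{|A|+2,\,2P\},\qquad n=5P\bigl(\min\{m,\kappa\}+2\bigr).
\]
For $s,t\in Q$ and $C\subseteq A$, the following are equivalent:
\begin{enumerate}[(i)]
\item $s\der\V Ct$.
\item For every morphism $\nu$ into a monoid of $\V$, some tuple over $C$ leads from $s$ to $t$ and satisfies $\nu(u_0)\le\nu(u_i)$ for all $i$.
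\item Some tuple over $C$ leads from $s$ to $t$ and satisfies $u_0\le_{\V,n}u_i$ for all $i$.
\end{enumerate}
On the base levels, $n=12P_++5$ suffices. If $m>\kappa$, then $\der\V C$ coincides with $\der\DA C$.
\end{theorem}

We say that \emph{depth $n$ suffices} for $(L_0,\dots,L_{k-1})$ if there are no words $u_i\in L_i$ with $u_0\le_{\V,n}u_i$ for all $i$. In that case the sets $\{v\mid u\le_{\V,n}v\}$ with $u\in L_0$ form the required cover.

\begin{corollary}\label{cor:cover}
Let $n$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item The tuple $(L_0,\dots,L_{k-1})$ is $\V$-coverable if and only if depth $n$ suffices, if and only if $s\der\V At$ fails for all initial $s$ and final $t$.
\item For every nontrivial monoid $M$, the monoid $N_{\V,n}$ is a separator if we take $P=|M|^{|M|}$. Thus $n=2^{O(|M|\log|M|)}$, independently of the level and the alphabet.
\end{enumerate}
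\end{corollary}

\begin{proof}
(i) The last two conditions are equivalent by the theorem, and they imply coverability. Conversely, let $\nu$ recognize all members of a cover of $L_0$, and suppose $s\der\V At$ with $s$ initial and $t$ final. There are $u_i\in L_i$ with $\nu(u_0)\le\nu(u_i)$. A member containing $u_0$ then meets every $L_i$.

(ii) Take $|M|$ copies of the right Cayley graph of $M$. Given $(s,S)$, list $S\cup\{s\}$ as a configuration $t$ with $t_0=s$. Apply the theorem to $(1,\dots,1)$ and $t$.
\end{proof}

\begin{theorem}\label{thm:lower}
Fix $k\ge2$. Let $\V$ be a higher level or $\DA$, of index $m$, and let $q\ge18$ and $|A|\ge k+7$. The least depth which suffices for all $\V$-coverable tuples given by $k$ automata over $A$ with at most $q$ states is
\[
\Theta\bigl(q^k\min\{m,\,|A|,\,q^k\}\bigr).
\]
The constants depend only on $k$.
\end{theorem}

By~\cite{WI}, $\equiv_n$ lies between the $\FO^2$-equivalences of quantifier depth $n+1$ and $n$. So for $|A|\ge9$, the worst-case quantifier depth of an $\FO^2$ separator of two $q$-state automata is $\Theta(q^2\min\{|A|,q^2\})$.

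\begin{theorem}\label{thm:complexity}
Let the alphabet and the automata be part of the input.
\begin{enumerate}[(i)]
\item For every fixed higher level and every fixed $k\ge2$, covering is P-complete. In particular, separation is P-complete.
\item Separation for $\DA$ is PSPACE-complete.
\item If $k$ is part of the input, covering is PSPACE-complete for every higher level and for $\DA$. It remains in PSPACE if the level is also part of the input.
\end{enumerate}
\end{theorem}

The logspace reduction from automata to monoids in~\cite{PZcomp} applies to all these varieties. Hence the lower bounds for separation also hold when the languages are given by monoids.

\section{From Saturations to Words}\label{sec:sound}

\begin{lemma}\label{lem:sound}
In Theorem~\ref{thm:main}, (i) implies (ii).
\end{lemma}

\begin{proof}
Call $(s,t)$ \emph{realized} for $\nu$ if a tuple as in (ii) exists. The realized pairs form a preorder containing the $C$-steps. Suppose the pairs which witness $B\subseteq\Lambda(e)$ are realized. Concatenating one cycle for each $a\in B$ gives loops $x_i$ at $e_i$ with $\nu(x_0)\le\nu(x_i)$ and $B\subseteq\alp(x_i)\subseteq C$. We use induction on the index and on the generation of the relation.

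The cases $\I$, $\Si_1$ and $\Piv_1$ are immediate. For $\J$, we obtain words $g_ix_i^\omega h_i$ over $B$ with $\alp(x_i)=B$. As $\J=\R_2\cap\Lv_2$, we have $\nu(g_ix_i^\omega h_i)=\nu(x_i^\omega)=\nu(x_i^\omega x_0^\omega)=\nu(x_0^\omega)$.

For $\R_m$, realize $e\der{\V^-}{\Lambda(e)}t$ for $\nu^-$ by words $z_i$. The words $x_i^\omega z_i$ have a common image by Lemma~\ref{lem:absorb}(ii). For a $B$-jump of $\DA$, take loops $x_i$ and $y_i$ at $e$ and $f$, and words $w_i$ over $B$ between them. The words $x_i^\omega w_iy_i^\omega$ have a common image by Lemma~\ref{lem:absorb}(i).

Now let $\V$ be two-sided. Without its order, the codomain of $\nu$ lies in $\R_{m+1}\cap\Lv_{m+1}$. So Lemma~\ref{lem:absorb}(ii) provides morphisms $\nu^L$ and $\nu^R$ into monoids of $\Lv_m$ and $\R_m$. Consider a zone on a path, with $s\der{\R_m}Be$ and $f\der{\Lv_m}Bt$. Realize $(s,e)$ and the loops at $e$ for $\nu^R$, by words $g_i$ and $x_i$. Realize the loops at $f$ and $(f,t)$ for $\nu^L$, by $y_i$ and $h_i$. Let the words $w_i$ over $B$ lead from $e$ to $f$, and put $U_i=g_ix_i^\omega w_iy_i^\omega h_i$. Lemma~\ref{lem:absorb}(i) and (ii) give
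\[
\nu(U_i)=\nu(g_ix_i^\omega y_i^\omega h_i)=\nu(g_0x_0^\omega y_i^\omega h_i)=\nu(g_0x_0^\omega y_0^\omega h_0).
\]
This common image is idempotent by Lemma~\ref{lem:absorb}(i), and $\alp(U_0)=B$.

Between consecutive zones, realize the $\V^-$-pair for $\nu^-$ by words $z_i$ over $B\cap B'$. Lemma~\ref{lem:absorb}(iii) gives $\nu(U_0z_0U_0')\le\nu(U_0z_iU_0')=\nu(U_iz_iU_i')$. Applying this once for each edge between zones realizes the whole path.
\end{proof}

\section{On the Structure of Deep Positions}\label{sec:structure}

Fix a word $w$ and a number $K\ge1$, and let $\delta=3K+2$. The \emph{$\X$-depth} of a position is the least depth of an $\X$-ranker which reaches it. The left end has $\X$-depth $0$, and $\Y$-depth is dual. A \emph{ladder} is a sequence
\[
x_0<y_0\le x_1<y_1\le\dots\le x_K<y_K\le p
\]
in which every $x_j$ has $\X$-depth at most $\delta$, every $y_j$ has $\Y$-depth at most $\delta$, and
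\[
\alp(x_j,x_{j+1}]=\alp[y_j,y_{j+1})=\alp(x_j,p]\qquad\text{for }j<K.
\]

\begin{definition}
A family $\Z$ of nonempty intervals is \emph{$K$-rich} if the following hold.
\begin{enumerate}[(Z1)]
\item Enlarging a member without changing its alphabet gives a member.
\item For every ladder, $(x_j,p]\in\Z$ for some $j<K$. The mirror image of this statement also holds.
\item Let $x$ have $\X$-depth and $y$ have $\Y$-depth at most $2K+1$. If $(x,y)$ is a nonempty product of $K$ arches over its alphabet, then $(x,y)\in\Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:deep}
Let $\Z$ be $K$-rich, and let $p$ have $\X$-depth greater than $2K+1$. Then some member of $\Z$ contains both $p$ and an earlier occurrence of the letter at $p$.
\end{lemma}

\begin{proof}
Let $z_0=0$. While $z_j<p$, put $B_j=\alp(z_j,p]$ and let $z_{j+1}$ be least with $\alp(z_j,z_{j+1}]=B_j$. Then $B_0\supseteq B_1\supseteq\cdots$, and $z_{j+1}$ is the first occurrence of its letter after $z_j$. So $z_j$ has $\X$-depth at most $j$, and $z_{2K+1}<p$. The letter at $p$ occurs in $(z_{2K},z_{2K+1}]$. It is therefore enough to find a member containing $(z_{2K},p]$. The following claim only uses $z_{2K}<p$.

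\smallskip\noindent\emph{Claim.} Let $y>z_{2K}$ have $\Y$-depth at most $2K+1$, and let $\alp(z_{2K},y)\subseteq B_{2K}$. Then some member contains both $(z_{2K},p]$ and $(z_{2K},y)$.

\smallskip
If $B_K=B_{2K}$, then $(z_K,y)$ is a product of $K$ arches over $B_K$, and we apply (Z3) and (Z1).

Otherwise, choose $b\in B_K\setminus B_{2K}$. The last $b$ before $y$ lies in $(z_h,z_{h+1}]$ for some $K\le h<2K$. Call this position $y_h$. For $j=h-1,\dots,h-K$, let $y_j$ be greatest with $B_j\subseteq\alp[y_j,y_{j+1})$. We show $z_j<y_j\le z_{j+1}$ by downward induction. The first inequality holds since $(z_j,z_{j+1}]$ is an arch over $B_j$ which precedes $y_{j+1}$. The second holds since the letter at $z_{j+2}$ belongs to $B_j$ and does not occur in $(z_{j+1},y_{j+1})$.

Each $y_j$ is reached from $y_{j+1}$ by one $\Y$-modality, so its $\Y$-depth is at most $3K+2$. Hence the $z_j$ and $y_j$ with $h-K\le j\le h$ form a ladder. Now (Z2) and (Z1) prove the claim.

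\smallskip
If $p$ has $\Y$-depth at most $2K$, we apply the claim with $y=p$. Otherwise, the mirror construction gives positions $z'_j>p$ and alphabets $C_j=\alp[p,z'_j)$ for $j\le2K$. If there is a letter $b\in B_{2K}\setminus C_{2K}$, then the last $b$ before $z'_{2K}$ lies in $(z_{2K},p)$, and we apply the claim to this position. If $B_{2K}\subseteq C_{2K}$, we apply the mirror image of the claim to $z_{2K}$. It yields a member containing $(z_{2K},z'_{2K})$.
\end{proof}

We now regard an interval as a set of consecutive cuts, including the two which bound it. Let $Z_1,\dots,Z_r$ be, from left to right, the maximal members of $\Z$ together with the single cuts lying in no member. For $j<r$, let $a_j$ be the position directly after $Z_j$, and $b_j$ the position directly before $Z_{j+1}$. Since every cut is covered, $b_j\le a_j$. We speak of an \emph{overlap} if $b_j<a_j$.

\begin{lemma}\label{lem:structure}
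Each $a_j$ has $\X$-depth, and each $b_j$ has $\Y$-depth, at most $2K+1$. At an overlap, $Z_j$ and $Z_{j+1}$ are members, the letter at $a_j$ occurs in $Z_{j+1}$ but not in $Z_j$, and the letter at $b_j$ occurs in $Z_j$ but not in $Z_{j+1}$.
\end{lemma}

\begin{proof}
By (Z1) and maximality, the letter at $a_j$ does not occur in $Z_j$. If $a_j$ had larger $\X$-depth, the member from Lemma~\ref{lem:deep} would therefore properly contain $Z_j$. The argument for $b_j$ is dual. At an overlap the two intervals share a cut, so both are members. As neither contains the other, $a_j$ lies in $Z_{j+1}$ and $b_j$ in $Z_j$.
\end{proof}

\section{From Words to Saturations}\label{sec:complete}

Throughout this section, $(u_i)$ is a tuple over $C$ with fixed runs from $s$ to $t$. It is \emph{$(\V,n)$-related} if $u_0\le_{\V,n}u_i$ for all $i$.

\begin{lemma}\label{lem:base}
If $\V$ is a base level and the tuple is $(\V,12P_++5)$-related, then $s\der\V Ct$.
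\end{lemma}

\begin{proof}
For $\Si_1$, remove loops from the run on $u_0$. The remaining word is shorter than $|Q_0|$, so it is a subword of every $u_i$. For $\Piv_1$, shorten the other words instead.

For $\J$, let $K=2P_+$ and $n=6K+5$. By Simon's lemma~\cite{Sim}, two words with the same subwords of length at most $n$ have a common superword with these same subwords. Iterating gives such a superword $w$ of all $u_i$. Fix embeddings of the $u_i$ into $w$. Each run then assigns a state to every cut of $w$.

Suppose an $\X$-ranker spelling $g$ reaches $x$, a $\Y$-ranker spelling $h$ reaches $y$, and $v$ is a subword of $(x,y)$ with $|gvh|\le n$. Then $gv\bar h$ is a subword of $w$, and hence of $u_i$. In any embedding into $w$, the prefix $g$ cannot end before $x$, and the suffix $\bar h$ cannot start after $y$. Consequently:
\begin{equation}\label{eq:inside}
\text{$v$ is a subword of the part of $u_i$ which lies in $(x,y)$.}
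\end{equation}
The same reasoning shows that a position whose $\X$-depth and $\Y$-depth are both at most $2K+1$ belongs to every $u_i$.

Let $\Z$ consist of the nonempty intervals in which every run has a loop whose alphabet is that of the interval. Property (Z1) is clear. In (Z3), with alphabet $B$, the part of $u_i$ in $(x,y)$ contains all words of $B^K$ as subwords, by~\eqref{eq:inside}. It is therefore a product of $K\ge|Q_i|$ arches, and a state repeats at the arch boundaries.

For (Z2), call $j\in\{0,\dots,K\}$ \emph{bad for $i$} if the state of run $i$ after $x_j$ does not recur after any $x_{j'}$ with $j'\ge j+2$. Each state accounts for at most two bad indices. So at most $K$ indices are bad for some $i$, and some $j$ is bad for none. Each resulting loop $(x_j,x_{j'}]$ contains $(x_j,y_{j+1})$. By~\eqref{eq:inside}, the run reads all of $\alp(x_j,p]$ there. The mirror statement is symmetric. Thus $\Z$ is $K$-rich.

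We apply Lemma~\ref{lem:structure}. A position $a_j=b_j$ belongs to every $u_i$ and gives a step. The rest of $w$ is divided into the pieces $Z_j\setminus Z_{j-1}$. If $Z_j$ overlaps $Z_{j-1}$, each of its loops contains the letter at $a_{j-1}$ and thus ends within the piece. Otherwise the piece is all of $Z_j$. So each nonempty piece gives a generating pair of $\der\J C$ with $B=\alp(Z_j)$.
\end{proof}

For the corners and for $\DA$, a greedy scan replaces Ramsey's theorem.

\begin{lemma}\label{lem:scan}
Let $\leadsto$ be a preorder containing the $C$-steps, and suppose $s\not\leadsto t$. Let the $u_i$ agree on all $\X$-rankers of depth at most $P$. Then two such rankers delimit factors over $\Lambda(e)$ on which the runs lead from $e$ to $e'$, where $s\leadsto e\not\leadsto e'$.
\end{lemma}

\begin{proof}
Start at the left end with $e=s$. Read up to, but not including, the next letter $a\notin\Lambda(e)$, or up to the end of the word. This boundary is given by the same ranker in all words. Let $e'$ be the configuration reached. If $e\not\leadsto e'$, we are done.

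Otherwise we are not at the end, since $s\not\leadsto t$. So the runs continue with a step $e'\xrightarrow ae''$. As $a\notin\Lambda(e)$, we have $e''\not\leadsto e$. We continue from $e''$. The successive values of $e$ are distinct, so there are at most $P$ rounds.
\end{proof}

\begin{lemma}\label{lem:corner}
If $\V$ is a corner of index $m$ and the tuple is $(\V,(m-1)P)$-related, then $s\der\V Ct$.
\end{lemma}

\begin{proof}
By symmetry, let $\V=\R_m$. If the statement fails, Lemma~\ref{lem:scan} gives factors over $\Lambda(e)$ from $e$ to $e'$ such that $e\der\V Ce'$ fails. They are $(\V^-,(m-2)P)$-related; this is trivial for $m=2$, and follows from Lemma~\ref{lem:factor}(i) otherwise. By induction $e\der{\V^-}{\Lambda(e)}e'$, contradicting Definition~\ref{def:sat}.
\end{proof}

\begin{lemma}\label{lem:two}
If $\V$ is a two-sided level of index $m$ and the tuple is $(\V,5(m+2)P)$-related, then $s\der\V Ct$.
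\end{lemma}

\begin{proof}
We use induction on $m$. Since $12P_++5\le15P$, the corresponding statement for index $1$ holds by Lemma~\ref{lem:base}. Let $w=u_0$ and $K=2P$, so $\delta=6P+2$.

Call a position or end of $w$ \emph{marked} if its $\X$-depth or $\Y$-depth is at most $\delta+1$. A marked position $x$ has a counterpart in every $u_i$, and the order is preserved. So there are configurations $x^-$ before it and $x^+$ after it, joined by a step. Let $x<y$ be marked and $B\supseteq\alp(x,y)$. Lemmas~\ref{lem:factor}(i) and~\ref{lem:corner} give:
\begin{equation}\label{eq:marked}
\text{if $x$ has $\X$-depth at most $\delta+1$, then }x^+\der{\R_m}By^-.
\end{equation}
In this situation, $(x,y)$ has the same alphabet in all words. The dual statements hold as well.

A \emph{left loop} is an interval $(x,x']$ with $x^+=x'^+$, where $x$ and $x'$ have $\X$-depth at most $\delta$. If its alphabet is $B$, then $x^+$ is $(\R_m,B)$-full. To see this, split it at the first occurrence of any $a\in B$ and use~\eqref{eq:marked}. \emph{Right loops} $[y,y')$ are dual. Let $\Z$ consist of the nonempty intervals which contain a left loop $(x,x']$ and a right loop $[y,y')$ with $x<y'$, both having the alphabet $B$ of the interval. Then $(x^+,B,y^-)$ is a zone.

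We check that $\Z$ is $K$-rich. Property (Z1) is clear. In a ladder, at most $P-1$ indices $j<K$ are such that $x_j^+$ does not recur later among the $x_{j'}^+$. The same holds for the $y_j^-$. So both recur for some $j<K$, and $(x_j,p]\in\Z$. The mirror statement is symmetric.

In (Z3), cut off $P$ shortest arches from the left and $P$ from the right. These two groups are disjoint, and their boundaries have depth at most $2K+1+P\le\delta$. By the pigeonhole principle, the first contains a left loop and the second a right loop.

Apply Lemma~\ref{lem:structure}, and put $a_0=0$ and $b_r=|w|+1$. Let $s_j=a_{j-1}^-$ if $Z_j$ overlaps $Z_{j-1}$, and $s_j=a_{j-1}^+$ otherwise. Dually, let $t_j=b_j^+$ if $Z_j$ overlaps $Z_{j+1}$, and $t_j=b_j^-$ otherwise. Then $s_1=s$ and $t_r=t$. If $Z_j$ is a single cut, then $s_j=t_j$.

Let $Z_j$ be a member, with zone $(e,B,f)$. Its left loop ends at or after $a_{j-1}$, because at an overlap it must contain the letter at $a_{j-1}$. Hence~\eqref{eq:marked} gives $s_j\der{\R_m}Be$. Dually, $f\der{\Lv_m}Bt_j$.

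It remains to connect $t_j$ with $s_{j+1}$. If $a_j=b_j$, they are joined by a step. At an overlap, let $B$ and $B'$ be the alphabets of $Z_j$ and $Z_{j+1}$. The left loop $(x,x']$ of $Z_j$ contains the letter at $b_j$, so $x<b_j$. The interval $(x,a_j)$ is over $B$ in all words, and therefore so is $(b_j,a_j)$. Dually, $(b_j,a_j)$ is over $B'$ in all words. By Lemma~\ref{lem:factor}(ii), these factors are $\V^-$-related at depth
\[
5(m+2)P-(4P+1)\ge5(m+1)P.
\]
Induction gives $t_j\der{\V^-}{B\cap B'}s_{j+1}$. We have constructed a path from $s$ to $t$.
\end{proof}

\begin{lemma}\label{lem:da}
If the $u_i$ agree on $S^X_\kappa$, or on $S^Y_\kappa$, up to depth $\kappa P$, then $s\der\DA Ct$.
\end{lemma}

\begin{proof}
We treat $S^X_\kappa$ and omit the superscript $\DA$. Suppose $s\not\leadsto_Ct$. Let $I_0$ be the given tuple and $D_0=C$. For $j=1,\dots,\kappa$, apply Lemma~\ref{lem:scan} to $I_{j-1}$ and $\leadsto_{D_{j-1}}$. We scan from the left for odd $j$ and from the right for even $j$. This is possible by Lemma~\ref{lem:lift}, since round $j$ uses rankers of $S^X_j$ of depth at most $jP$.

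We obtain nested factors $I_j$ over $D_j=\Lambda_{D_{j-1}}(e_j)$, leading from $s_j$ to $t_j$, with $s_j\not\leadsto_{D_j}t_j$. For odd $j$ we have $s_{j-1}\leadsto_{D_{j-1}}s_j=e_j$. For even $j$ we have $e_j=t_j\leadsto_{D_{j-1}}t_{j-1}$.

Consider a cycle through $e_j$ for $\leadsto_{D_{j-1}}$. Its steps have letters in $D_j$. A $B$-jump on it starts in a $B$-full configuration of the same strongly connected component, so $B\subseteq D_j$. The cycle is thus present for $\leadsto_{D_j}$, and $e_j$ is $D_j$-full. Let $G_j$ be the component of $e_j$ for $\leadsto_{D_j}$.

Fix $i<\kappa$, and assume by symmetry that $i$ is odd. Since $e_{i+1}\leadsto_{D_i}t_i$, we have
\begin{equation}\label{eq:blocked}
e_i\not\leadsto_{D_i}e_{i+1}.
\end{equation}
If $D_{i+1}=D_i$, then $(e_i,e_{i+1})$ is a $D_i$-jump, contradicting~\eqref{eq:blocked}.

Suppose next that $G_i=G_j$ for some $j>i$. Every letter of $D_{i+1}\subseteq D_i$ labels a step within $G_i$. This set is strongly connected for $\leadsto_{D_j}$, and $D_j\subseteq D_{i+1}$. So $e_j$ is $D_{i+1}$-full. As $e_j$ occurs at a cut of $I_{i+1}$, the pair $(e_j,e_{i+1})$ is a $D_{i+1}$-jump. Together with $e_i\leadsto_{D_i}e_j$, this again contradicts~\eqref{eq:blocked}.

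So $D_1\supsetneq\dots\supsetneq D_\kappa$, and the $G_j$ are distinct. The former gives $\kappa\le|A|+1$. The $G_j$ are classes of successively finer partitions of $Q$, so any two are nested or disjoint. This gives $\kappa\le2P-1$. Together these contradict the definition of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sound} shows that (i) implies (ii). By Proposition~\ref{prp:rankers}, (ii) implies (iii) for every depth. If $m\le\kappa$, then (iii) implies (i) by Lemmas~\ref{lem:base}, \ref{lem:corner} and~\ref{lem:two}.

If $m>\kappa$, then (iii) implies $s\der\DA Ct$ by Lemma~\ref{lem:da}. This relation implies (ii) for $\DA$, and hence for $\V$. For finite $m$, we then have related tuples of every depth, and Lemmas~\ref{lem:corner} and~\ref{lem:two} give (i).
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

The automata below share a counter which delays rankers for $q^k-1$ moves. A ranker that distinguishes the languages must cross this counter $\tau$ times, changing direction each time.

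\begin{proposition}\label{prp:lower}
Let $k,q\ge2$, let $\tau\le q^k$ be odd, and let $H=q^k-1$. There are $k$ automata with at most $5q+8$ states over $\tau+k+6$ letters such that $(L_0,\dots,L_{k-1})$ is $\DA$-coverable, but some words $u_i\in L_i$ are all $\equiv_{\tau H}$-equivalent. For $\tau=1$, the tuple can be chosen $\R_2$-coverable, or $\Lv_2$-coverable.
\end{proposition}

\begin{proof}
Let $\Gamma=\{\$,0,1,\mathtt l,\mathtt r,\mathtt s,d_0,\dots,d_{k-1}\}$ and $A_j=\Gamma\cup\{c_1,\dots,c_j\}$. The alphabet is $A_\tau$. The automaton $\mathcal A_i$ has \emph{counter states} $[0],\dots,[q-1]$ and two states $\mathsf{left}$ and $\mathsf{right}$. The initial state is $[0]$ and the final state is $\mathsf{right}$. Let $b=\min\{i,1\}$. Transitions between these states read the following \emph{tokens}.
\begin{itemize}
\item \emph{Free tokens} $\mathtt sa$, for $a\ne\$$, loop at every counter state.
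\item A \emph{counting token} $\$d_j$ leads from $[h]$ to $[h]$ if $j<i$, to $[h+1]$ if $j=i$ and $h<q-1$, and to $[0]$ if $j>i$.
\item The \emph{door} $\$\mathtt s$ leads from $\mathsf{right}$ to $[0]$, and from every counter state to $\mathsf{left}$.
\item \emph{Locks} $\$bc_j$ lead from $\mathsf{left}$ to $[0]$, and from every counter state to $\mathsf{right}$.
\item \emph{Left tokens} loop at $\mathsf{left}$. They are the words $\mathtt la$ with $a\in\Gamma$ and certain words $\mathtt lc_jc_{j'}$. For the latter, let $j^*$ be the least even number with $j^*\ge j$. We require that $j^*\le\tau$, that $j'$ is even, and that $j'-1$ and $j^*-1$ have the same $i$-th digit in base $q$.
\item \emph{Right tokens} loop at $\mathsf{right}$. They are defined in the same way, with $\mathtt r$ and odd numbers.
\end{itemize}
Within a token, $\mathcal A_i$ only has to remember one counter value or one digit, so $5q+8$ states suffice.

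Read the $k$ counters as the digits of a number in base $q$. A counting token read by all automata increases this number. Hence at most $H$ of them can be read together during one stay in the counter states, and exactly $H$ can be read starting from $0$. Moreover, all automata accept a token $\mathtt lc_jc_{j'}$ or $\mathtt rc_jc_{j'}$ only if $j'=j^*$.

\smallskip\noindent\emph{Coverability.} Suppose $u_i\in L_i$ are $\equiv_n$-equivalent for a large $n$, and fix accepting runs. All positions below are reached by rankers of depth bounded in terms of $k,q,\tau$. The letters near such a position are the same in all words. In particular, it cannot lie in a lock in all words, since the locks of $\mathcal A_0$ and $\mathcal A_1$ differ.

Suppose all runs are in counter states at such a token boundary. Move to the right from one $\$$ to the next. Each of these starts a token of the same kind in all words. After at most $H$ counting tokens we meet a token which leaves the counter states. It cannot be a lock, so it is a door, and all runs enter $\mathsf{left}$. Symmetrically, if the runs entered the counter states earlier, moving to the left leads to a cut where all runs are in $\mathsf{right}$.

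Starting at the left end, we thus find a factor on which all runs lead from $\mathsf{left}$ to $\mathsf{right}$. Any such factor contains a lock. Let $j$ be the greatest number such that $c_j$ occurs in it. The kind of a token containing $c_j$ is determined by the nearest letter of $\Gamma$ to the left of $c_j$.

If $j$ is odd, consider the first $c_j$ in the factor. It is not in a lock. It is not in a left token either, since that token would contain $c_{j+1}$. So it is in a right token or a free token. In the first case we take the cut before the token, and in the second we move left from there. We obtain a proper prefix of the factor which leads from $\mathsf{left}$ to $\mathsf{right}$ and avoids $c_j$.

If $j$ is even, we argue symmetrically with the last $c_j$ and obtain a suffix. After at most $\tau$ rounds the factor contains no lock, a contradiction.

For $\tau=1$, delete the doors. The first move to the right already gives a contradiction, using only $\X$-rankers. So the tuple is $\R_2$-coverable, and its mirror image is $\Lv_2$-coverable.

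\smallskip\noindent\emph{Equivalent words.} Let $v_j$ consist of the sequence of $H$ counting tokens from $0$, each followed by all free tokens over $A_j$. It is a product of $H$ arches over $A_j$. Let $f_j$ be the product of all left tokens (for even $j$) or right tokens (for odd $j$) over $A_j$ which every automaton accepts. It is an arch over $A_j$. Choose $\omega\ge\tau H$ as an idempotent exponent of $N_{\DA,\tau H}$. For $b\in\{0,1\}$, define
\[
x_j^b=\begin{cases}
v_j\,(\$\mathtt s\;x^b_{j-1}\;\mathtt sc_j)^\omega\;\$bc_j\;f_j^{2\omega}&\text{for odd }j,\\
f_j^{2\omega}\;\$bc_j\;(\mathtt sc_j\;x^b_{j-1}\;\$\mathtt s)^\omega\,v_j&\text{for even }j,
\end{cases}
\]
where the parenthesis is omitted for $j=1$. By induction, $x_j^b$ leads from $[0]$ to $\mathsf{right}$ for odd $j$, and from $\mathsf{left}$ to a counter state for even $j$. So $u_i=x_\tau^{\min\{i,1\}}$ lies in $L_i$.

We show $x_j^0\equiv_{jH}x_j^1$ by induction, say for odd $j$. Write $x_j^b=v_jy^bf_j^\omega$. We have $y^0\equiv_{(j-1)H}y^1$. This is trivial for $j=1$. For $j>1$ it follows from the induction hypothesis and Lemma~\ref{lem:absorb}(i), because the word in parentheses has alphabet $A_j$.

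A ranker of depth at most $jH$ which starts from the right never leaves the final factor $f_j^\omega$. One which starts from the left stays in $v_j$ during its first $H$ modalities. Each later visit to $y^b$ therefore evaluates a ranker of depth at most $(j-1)H$ on $y^b$. So the ranker is undefined on both words, or ends at the same place outside $y^b$, or ends inside $y^b$ in both. In the last case, $y^0\equiv_{(j-1)H}y^1$ shows that comparisons are preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The upper bound is Corollary~\ref{cor:cover}. For the lower bound, apply Proposition~\ref{prp:lower} with $q'=\lfloor(q-8)/5\rfloor$ in place of $q$. Let $\tau$ be the greatest positive odd number with
\[
\tau\le\min\{m-k-9,\;|A|-k-6,\;q'^k\}.
\]
Then $m$ exceeds the number of letters used by more than two. By Theorem~\ref{thm:main}, the tuple is $\V$-coverable, but depth $\tau(q'^k-1)$ does not suffice. If no such $\tau$ exists, then $\min\{m,|A|,q^k\}$ is bounded in terms of $k$. We take $\tau=1$ and use that $\V$ contains $\R_2$ or $\Lv_2$.
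\end{proof}

\section{The Complexity of Covering}\label{sec:complexity}

By Corollary~\ref{cor:cover}, covering reduces to computing $\der\V A$. We begin with the two upper bounds.

\begin{lemma}\label{lem:ptime}
For fixed $k$ and a fixed level $\V$, the relation $\der\V C$ is computable in polynomial time.
\end{lemma}

\begin{proof}
For $\I$, $\Si_1$ and $\Piv_1$ this is reachability in $Q$, where a move lets a permitted subset of the automata read a letter. For $\J$, the admissible alphabets at $e$ are closed under union, and only the greatest is needed. As in~\cite{PRZ}, we find it by repeatedly restricting to the letters which occur in the component of $e_i$ for every $i$.

For a corner, we start with the steps and apply the rule until nothing changes. There are at most $P^2$ rounds. Each calls the procedure for $\V^-$ on at most $P$ alphabets $\Lambda(e)$.

For a two-sided level and $e,f\in Q$, iterate
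\[
B\mapsto\Lambda^{\R_m}_B(e)\cap\Lambda^{\Lv_m}_B(f),
\]
starting with $C$. After at most $|A|$ decreases, this reaches the greatest fixpoint $B_{e,f}$. If $(e,B,f)$ is a zone, then $B\subseteq B_{e,f}$. By monotonicity, $(e,B_{e,f},f)$ is then a zone with at least the same edges. So $P^2$ zones suffice, and their edges need at most $P^4$ calls for $\V^-$.

Every procedure makes polynomially many calls, and the recursion depth is $O(m)$.
\end{proof}

\begin{lemma}\label{lem:pspace}
The relation $\der\V C$ is decidable in polynomial space, with $k$ and $\V$ as part of the input.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main}, we can replace $\DA$ and all levels of index greater than $\kappa$ by $\R_{\kappa+1}$. So assume $m\le|A|+3$.

We first remove the fixpoint from the definition for $\V=\R_m$. Let $B\neq\emptyset$, and let $\leadsto'$ be the preorder generated by the $B$-steps and all $\der\V{B'}$ with $B'\subsetneq B$. We claim that $s\der\V Bt$ holds exactly when $s\leadsto't$, or $s\leadsto'e\der{\V^-}Bt$ for some $e$ with $\Lambda(e)=B$ with respect to $\leadsto'$.

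One direction is clear. For the other, take a $\V$-related tuple of very large depth over $B$ from $s$ to $t$. Cut off shortest arches over $B$ from the left, at most $P$ times. Splitting an arch at the first occurrences of its letters leaves steps and factors over proper subalphabets. By Lemma~\ref{lem:factor}(i) and Theorem~\ref{thm:main}, each arch thus gives a $\leadsto'$-path with a step for every letter of $B$. If there are fewer than $P$ arches, the remainder is over a proper subalphabet, and $s\leadsto't$. Otherwise some configuration $e$ repeats at the arch boundaries, and the suffix after it gives $e\der{\V^-}Bt$. This proves the claim.

Every relation is now expressed by reachability in graphs whose vertices have polynomial size. The edges are decided by enumerating configurations, letters and subalphabets, and by recursive calls. Each call lowers the index, shrinks the alphabet, or passes from a two-sided level to a corner. The recursion depth is therefore $O(m+|A|)$, and Savitch's method uses polynomial space at each stage.
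\end{proof}

\begin{lemma}\label{lem:phard}
Separation is P-hard for every higher level.
\end{lemma}

\begin{proof}
We start with $\R_2$ and reduce from derivability of a variable $g_*$ from Horn clauses. Write a clause as $\beta\to g$, where the word $\beta$ lists its premises. For $b\in\{0,1\}$, let
\[
L_b=\bigl(\{0,1\}\cup\{\beta bg\mid\beta\to g\text{ is a clause}\}\bigr)^*\,g_*b.
\]
Use automata with one central state, and let $e$ be the central configuration. Then $0,1\in\Lambda(e)$. If all premises of a clause lie in $\Lambda(e)$, the rule for $\R_2$ crosses the pair $(\beta0,\beta1)$, and so $g\in\Lambda(e)$. Hence, if $g_*$ is derivable, the rule also crosses $(g_*0,g_*1)$, and the languages are not separable.

If $g_*$ is not derivable, consider the first underivable variable in a word of $L_b$. It is a premise or the final $g_*$, so the next digit is $b$. Thus $\X$-rankers of depth two separate the languages. The case $\Lv_2$ is dual.

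Now let $\Lv_m\subseteq\V\subseteq\R_{m+1}$, as classes of languages. Given $L_0,L_1\subseteq A^*$, put $L_b'=(A\cup\{\#\})^*\#L_b$. If $L_0,L_1$ are $\Lv_m$-separable, then so are $L_0',L_1'$, by Lemma~\ref{lem:factor}(i) applied after the last $\#$.

Otherwise, let $\nu$ be a morphism into a monoid of $\R_{m+1}$. Choose $z_b\in L_b$ with $\nu^-(z_0)=\nu^-(z_1)$, and a word $x$ containing all letters. The words $x^\omega\#z_b\in L_b'$ have the same image by Lemma~\ref{lem:absorb}(ii). So $\Lv_m$-separation reduces to $\V$-separation. This reduction and its dual reach every higher level.
\end{proof}

The next reduction encodes truth assignments by subalphabets, as Place and Zeitoun do for $\Sigma_2$~\cite{PZcomp}.

\begin{lemma}\label{lem:qbf}
Separation for $\DA$ is PSPACE-hard.
\end{lemma}

\begin{proof}
Consider a quantified Boolean formula with variables $x_1,\dots,x_r$, quantified in this order, and a matrix in conjunctive normal form. The letters are the literals, the digits $0,1$, and for every $i$ the brackets $\langle_i$, $\rangle_{x_i}$ and $\rangle_{\bar x_i}$. Let $A_i$ consist of the literals, the digits, and the brackets for variables after $x_i$.

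For a digit $b$ and a literal $z$ of $x_i$, we define a language $K_z^b\subseteq A_i^*$. For $i=r$, it consists of the words which list one literal from each clause and avoid $z$. For $i<r$, write $x=x_{i+1}$ and $\langle\;=\langle_{i+1}$, and let
\[
K_z^b=\Bigl(A_{i+1}\;\cup\;\langle\,K_x^b\,\rangle_x\;\cup\;\langle\,K_{\bar x}^b\,\rangle_{\bar x}\Bigr)^*\;W^b\;(A_i\setminus\{z\})^*.
\]
Here $W^b=\{\langle b\rangle_x\langle b\rangle_{\bar x}\}$ if $x$ is universal, and $W^b=\{\langle b\rangle_x,\langle b\rangle_{\bar x}\}$ if $x$ is existential. For $i=0$ we use the same definition with a dummy $z$ that is not a letter; this gives $L_b$. For $i<r$, the languages for the two literals of $x_i$ differ only in the last factor. So they can share the rest of their automaton, and $L_b$ has an automaton of polynomial size.

Let $F$ contain one literal for each of $x_1,\dots,x_i$, including $z$ if $i>0$. Let $\Phi_F$ be the formula which remains when the literals in $F$ are set to false. We prove two statements by downward induction on $i$.
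\begin{enumerate}[(a)]
\item If $\Phi_F$ is true and $\nu$ maps into a monoid of $\DA$, there are words $u^b\in K_z^b$ which avoid $F$ and satisfy $\nu(u^0)=\nu(u^1)$.
\item If $\Phi_F$ is false, then for large $n$ there are no words $u^b\in K_z^b$ which avoid $F\setminus\{z\}$ and satisfy $u^0\equiv_nu^1$.
\end{enumerate}
For $i=r$, a word of $K_z^b$ avoiding $F$ exists exactly when $\Phi_F$ is true, and it does not depend on $b$. Let $i<r$.

For (a), induction gives words $u^b_{z'}$ for each literal $z'$ of $x$ such that $\Phi_{F\cup\{z'\}}$ is true. Let $e^b$ be the product of all letters of $A_{i+1}\setminus F$ and all these words $\langle u^b_{z'}\rangle_{z'}$. Then $\nu(e^0)=\nu(e^1)$, and both words have the same alphabet $D\subseteq A_i\setminus F$. Since $\Phi_F$ is true, some $w^b\in W^b$ is over $D$. Let $f$ be an arch over $D$. By Lemma~\ref{lem:absorb}(i), the words $(e^b)^\omega w^bf^\omega$ have the same image.

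For (b), suppose such words exist. Call a literal $z'$ of $x$ \emph{failing} if $\Phi_{F\cup\{z'\}}$ is false. Every word of $W^b$ contains the closing bracket of a failing literal. Start at the last $z$, or at the left end if there is none; this is before the factor from $W^b$. Go to the next $\langle$, then to the first following bracket $\rangle_{z'}$ with $z'$ failing, and then back to the previous $\langle$. These moves do not pass the end of the factor from $W^b$, and $z'$ is the same in both words.

The last two positions delimit a factor $v^b\in\{b\}\cup K^b_{z'}$ which avoids $F$. By Lemma~\ref{lem:lift}, $v^0\equiv_{n-4}v^1$. No word of $K^b_{z'}$ is a single digit, and $0\ne1$. So $v^b\in K^b_{z'}$ for both $b$, contradicting the induction hypothesis.

For $i=0$, statements (a) and (b) show that $L_0$ and $L_1$ are $\DA$-separable exactly when the formula is false.
\end{proof}

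\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Part (i) follows from Lemmas~\ref{lem:ptime} and~\ref{lem:phard}; for $k>2$ we repeat the second automaton. Part (ii) follows from Lemmas~\ref{lem:pspace} and~\ref{lem:qbf}. Lemma~\ref{lem:pspace} also gives the upper bound in (iii).

For the lower bound, apply Kozen's construction~\cite{Koz} to a deterministic polynomial-space machine which always halts. It yields automata which check the encoded computation cell by cell, and which accept a common word exactly when the machine accepts. We omit all transitions that detect an error or follow a halting configuration. Then only prefixes of the computation have runs in all automata.

If there is a common accepted word, the tuple is not coverable on any level. Otherwise, let $n$ exceed the length of the computation. Words $u_i\in L_i$ agreeing on all $\X$-rankers of depth at most $n$ would be equal or share a prefix of length $n$. Both are impossible, so the tuple is $\R_2$-coverable. Mirroring handles $\Lv_2$, and every higher level contains one of the two.
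\end{proof}

\section{Conclusion and Outlook}

For any fixed number of automata, we determined the optimal ranker depth for covering up to a constant factor, on all higher levels of both hierarchies and for $\DA$. We also determined the complexity of separation and covering for these classes. Each fixed level has polynomial-time separation, while their union has PSPACE-complete separation.

Two questions are not settled here. First, the constants in Theorem~\ref{thm:lower} depend on $k$, and we do not know whether the bound $2^{O(|M|\log|M|)}$ for all conelikes of a monoid is optimal. Second, we measure a separator by the depth of its rankers. The least cardinality of a separating monoid, which is the measure proposed in~\cite{HK}, remains open.

\end{document}
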